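\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ttract}{\ensuremath{\mathsf{T}_{\mathsf{tract}}}}
\newcommand{\rtq}{\mathsf{RTQ}}
\newcommand{\qin}{q_{\mathrm{in}}}

\title{A Short Proof of the Trichotomy for Regular Trail Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A regular trail query asks whether two nodes of an edge-labeled directed multigraph are joined by a path that repeats no edge and spells a word of a fixed regular language. Martens, Niewerth, and Popp showed that this problem is in AC$^0$, NL-complete, or NP-complete, and determined which languages fall into each case. We give a short, self-contained proof of their theorem. The NL algorithm, which is the difficult part, becomes a three-step recursion: guess a constant number of edges, delete everything that can be reached without using them while the automaton stays in its first component, and continue from a later component. Its correctness follows from one lemma about the minimal automaton and one exchange argument.
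\end{abstract}

\maketitle

\section{Introduction}

Graph query languages let users describe paths by regular expressions. A graph with cycles can contain infinitely many matching paths, so a language that returns paths has to select some of them. Cypher selects the \emph{trails}, which are the paths without repeated edges, and GQL offers the same option (see \cite{MM26} for a comparison of such semantics).

For a fixed regular language $L$, let $\rtq(L)$ be the problem of deciding whether a trail with label in $L$ joins two given nodes. Martens, Niewerth, and Popp \cite{MNP23} classified its complexity by means of a class \ttract{} of regular languages. The problem is in AC$^0$ if $L$ is finite, NL-complete if $L$ is an infinite member of \ttract, and NP-complete otherwise.

Most of their proof concerns the NL upper bound. It first derives aperiodicity, several characterizations of \ttract, and a series of lemmas on the components of the minimal automaton. It then compresses a whole trail into a \emph{summary} and reserves a \emph{local edge domain} for each gap in the summary. The domains are defined by nested shortest-trail problems. Finally, it shows that shortest trails respect the domains, and that both the domains and shortest paths can be computed in NL.

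Our proof uses no summaries, domains, or distances, and it does not need aperiodicity. It deals only with the first component of the automaton and leaves the others to induction. The main step is to choose a matching trail \emph{whose part after the first component is as short as possible}. Once a constant number of edges has been set aside, this part avoids every edge that can be reached within the first component (Lemma~\ref{lem:sep}). The two parts can therefore be searched for independently. All that we need to know about the automaton is Lemma~\ref{lem:shortcut}, which follows directly from the definition of \ttract.

\smallskip
\noindent\textbf{Related Work.}
Mendelzon and Wood \cite{MW95} showed that the corresponding problem for simple paths is NP-complete for some fixed languages. Bagan, Bonifati, and Groz \cite{BBG20} proved a trichotomy for simple paths, including a variant for vertex-labeled graphs. The proof for trails in \cite{MNP23} (see also \cite{Pop22}) follows their method, and we know of no simpler one.

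Several of our ingredients come from these papers. The two conclusions of Lemma~\ref{lem:shortcut} correspond to the inclusion and synchronization lemmas of \cite[Section~3.3]{MNP23}, which have precursors in \cite{BBG20}. Applying the pigeonhole principle to pairs of states, guessing the last few edges read in each component, and shortcutting at a last shared edge are also their ideas. Deleting a whole reachable set occurs in Example~1 of the preprint of \cite{BBG20}, for the single language $a^*(bb^++\varepsilon)c^*$; the general algorithm there uses distance-bounded sets instead. Our hardness proof streamlines the reductions of \cite{BBG20,MNP23}, using the standard device of splitting nodes. The contributions here are the extremal choice that makes plain reachability sufficient, the resulting recursion, and the direct proofs of Lemmas~\ref{lem:shortcut} and~\ref{lem:witness}.

\smallskip
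\noindent\textbf{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:class} defines \ttract{} and proves the lemma on automata, and Section~\ref{sec:tri} proves the trichotomy. Remarks~\ref{rem:equiv} and~\ref{rem:shortest} are supplements that the proof does not use.

\section{Preliminaries}\label{sec:prelim}

A \emph{multigraph} $G$ has a finite set of nodes and a finite set $E$ of edges. Each edge has an origin, a destination, and a label from a finite alphabet $\Sigma$. We call $G$ a \emph{graph} if no two edges agree in all three. For $S\subseteq E$, we write $G-S$ for $G$ without the edges in $S$. A \emph{path} is a sequence of edges, each starting where the previous one ends, and a \emph{trail} is a path whose edges are pairwise distinct. A path \emph{matches} $L$ if its label belongs to $L$. We allow the empty path from a node to itself. (To forbid it, replace $L$ by $L\setminus\{\varepsilon\}$; this affects neither finiteness nor membership in \ttract.) For a fixed regular language $L$, we consider the following problem.

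\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{c}{$\rtq(L)$}\\
Given: & A multigraph $G$ and nodes $s,t$.\\
Question: & Does some trail from $s$ to $t$ match $L$?
\end{tabular}}
\end{center}

Throughout, $(Q,\Sigma,\qin,F,\delta)$ is the complete minimal DFA of $L$, and we put $N=|Q|$ and $K=N^2$. We write $q\cdot w$ for the state reached from $q$ by reading $w$, and $L_q=\{w\mid q\cdot w\in F\}$. By minimality, every state is reachable from $\qin$, and $L_q=L_{q'}$ implies $q=q'$. We write $q\leadsto q'$ if $q\cdot w=q'$ for some possibly empty word $w$. The \emph{component} of $q$ is $C(q)=\{q'\mid q\leadsto q'\leadsto q\}$. A \emph{loop at $q$} is a nonempty word $x$ with $q\cdot x=q$.

A word $w$ is \emph{internal at $q$} if $q\cdot w\in C(q)$. In that case the whole run on $w$ stays in $C(q)$. A nonempty word is internal at $q$ exactly when it is a prefix of a loop at $q$. We apply these notions to paths through their labels.

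We write $x\equiv y$ if $q\cdot x=q\cdot y$ for all states $q$. Replacing a factor of a word by an equivalent one does not affect membership in $L$. A word $x$ is \emph{idempotent} if $xx\equiv x$. If $n$ is a positive multiple of $N!$, then every word $x^n$ is idempotent: reading $x$ repeatedly from any state leads within $N$ repetitions to a cycle of length at most $N$.

Reductions are logspace many-one reductions. Apart from the NL-completeness of directed reachability, we use two published results.
\begin{itemize}
\item NL is closed under complement \cite{Imm88,Sze88}.
\item Given a directed graph and distinct nodes $s_1,t_1,s_2,t_2$, it is NP-complete to decide whether there are node-disjoint simple paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$ \cite{FHW80}.
\end{itemize}

\section{The Tractable Class}\label{sec:class}

\subsection{Main Definition}

We use the definition that \cite{MNP23} calls closure under left-synchronized power abbreviations.

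\begin{defi}\label{def:ttract}
A regular language $L$ is in \ttract{} if there is an $n\geq1$ such that
\begin{equation}\label{eq:abbr}
u\,x^n\,m\,y^n\,w\in L\quad\Longrightarrow\quad u\,x^n y^n\,w\in L
\end{equation}
for all words $u,m,w$ and all nonempty words $x,y$ with the same first letter.
\end{defi}

For the rest of this section, fix $L\in\ttract$ and such an $n$. Each $L_q$ also satisfies \eqref{eq:abbr}, since a word leading from $\qin$ to $q$ can be prepended to $u$. If $q\leadsto q'$, and $x$ and $y$ are loops at $q$ and $q'$ respectively with the same first letter, then
\begin{equation}\label{eq:cont}
y^nL_{q'}\subseteq L_q .
\end{equation}
Indeed, let $q\cdot m=q'$ and $w\in L_{q'}$. Then $x^nmy^nw\in L_q$, so $x^ny^nw\in L_q$ by \eqref{eq:abbr}, and hence $y^nw\in L_q$.

\subsection{Shortcuts in the Minimal DFA}

\begin{lem}\label{lem:shortcut}
Let $q\leadsto q'$, and let $z$ be a word of length at least $K$ that is internal at $q'$ and whose first letter is internal at $q$. Then
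\begin{enumerate}
\item[(a)] $L_{q'\cdot z}\subseteq L_{q\cdot z}$, and
\item[(b)] if $C(q)=C(q')$, then $q\cdot z=q'\cdot z$.
\end{enumerate}
\end{lem}

\begin{proof}
Read $z$ from $q$ and from $q'$ simultaneously. Since $z$ has more than $N^2$ prefixes, some pair of states repeats. So $z=z_1z_2z_3$, where $z_2$ is a loop at both $r=q\cdot z_1$ and $r'=q'\cdot z_1$.

(a) It suffices to show $L_{r'}\subseteq L_r$. As $z$ is internal at $q'$, there is a word $h$ with $r'\cdot h=q'$. Then $y=z_1z_2^nh$ is a loop at $q'$ that starts with the first letter of $z$. By assumption, some loop at $q$ starts with that letter too. Let $w\in L_{r'}$. Then $z_1z_2^nw\in L_{q'}$, so \eqref{eq:cont} gives
\[
y^nz_1z_2^nw\;=\;z_1\,z_2^n\,(h\,y^{n-1}z_1)\,z_2^n\,w\;\in\;L_q .
\]
By \eqref{eq:abbr}, we may delete the factor in parentheses. Thus $z_1z_2^{2n}w\in L_q$, which means that $w\in L_r$.

(b) Now $r'\leadsto q'\leadsto q\leadsto r$, so \eqref{eq:cont} applied to the common loop $z_2$ gives $z_2^nL_r\subseteq L_{r'}$. Since $r'\cdot z_2=r'$, we get $L_r\subseteq L_{r'}$. Hence $L_r=L_{r'}$, and $r=r'$ by minimality.
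\end{proof}

\begin{cor}\label{cor:erase}
Let $a$ be a letter and let $uamaw$ be internal at $q$. Then $uaw$ is internal at $q$. If $|w|\geq K$, then moreover $q\cdot uaw=q\cdot uamaw$.
\end{cor}

\begin{proof}
The second claim is Lemma~\ref{lem:shortcut}(b) for the states $q\cdot u$ and $q\cdot uam$ and the word $z=aw$. For the first claim, note that $C(q)$ contains a cycle, so there is a word $w'$ of length $K$ such that $uamaww'$ is still internal at $q$. By the second claim, $uaww'$ is internal at $q$, and so is its prefix $uaw$.
\end{proof}

\begin{rem}\label{rem:equiv}
In \cite{MNP23}, the class is also described by requiring \eqref{eq:cont} for some exponent, and by the versions of \eqref{eq:abbr} and \eqref{eq:cont} with last letters in place of first letters. For completeness, we check that all four descriptions agree. Write $X=x^{N!}$ and $Y=y^{N!}$.

In either version, \eqref{eq:abbr} implies \eqref{eq:cont} as above. Conversely, let \eqref{eq:cont} hold with exponent $c\geq1$, and let $uXmYw\in L$. Then $X$ is a loop at $\qin\cdot uX$ and $Y$ is a loop at $\qin\cdot uXmY$. Hence $L$ contains $uXY^cw\equiv uXYw$.

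Next, let \eqref{eq:abbr} hold for first letters with exponent $c$, and let $X=X'a$ and $Y=Y'a$. Then $uXmYw\equiv uX'(aX')^c(amY')(aY')^caw$, and deleting the factor $amY'$ leaves $uX^{c+1}Y^cw\equiv uXYw$. So \eqref{eq:abbr} holds for last letters. The converse follows by reversing all words.
\end{rem}

\section{The Trichotomy}\label{sec:tri}

\begin{thm}[Martens, Niewerth, and Popp {\cite[Theorem~4.1]{MNP23}}]\label{thm:main}
For a regular language $L$, the problem $\rtq(L)$ is
\begin{enumerate}
\item in $\mathrm{AC}^0$ if $L$ is finite;
\item $\mathrm{NL}$-complete if $L$ is infinite and $L\in\ttract$;
\item $\mathrm{NP}$-complete if $L\notin\ttract$.
\end{enumerate}
The upper bounds hold for multigraphs, and the lower bounds already hold for graphs.
\end{thm}

\subsection{Finite Languages}

For a fixed word $a_1\cdots a_k$, a first-order sentence can state that there are $k$ distinct edges with labels $a_1,\dots,a_k$ that form a path from $s$ to $t$. (For $k=0$, it states that $s=t$.) If $L$ is finite, the disjunction of these sentences over the words of $L$ defines $\rtq(L)$. Turning its quantifiers into OR gates gives uniform circuits of constant depth and polynomial size. This proves (1).

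\subsection{Languages in \ttract}

Let $L\in\ttract$. We will show that $\rtq(L_q)$ is in NL for every state $q$. Fix $q$ and an instance $(G,s,t)$. Call a path \emph{internal} if it starts in $s$ and its label is internal at $q$. For a set $S$ of edges, let
\[
R(S)=\{e\mid e\text{ occurs on an internal path in }G-S\}.
\]
We begin with trails that do not leave the component of $q$.

\begin{lem}\label{lem:one}\leavevmode
\begin{enumerate}
\item[(a)] Every $e\in R(S)$ is the last edge of an internal trail in $G-S$.
\item[(b)] For $r\in C(q)$, the following problem is in $\mathrm{NL}$: given a multigraph and nodes $s,v$, is there a trail $\pi$ from $s$ to $v$ with $q\cdot\pi=r$?
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a shortest internal path in $G-S$ that ends with $e$. Suppose it has the form $\pi_1f\pi_2f\pi_3$ for an edge $f$. Then $\pi_1f\pi_3$ is shorter, ends with $e$, and is internal by Corollary~\ref{cor:erase}. This is a contradiction, so the path is a trail.

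(b) Trails with fewer than $K$ edges can be tried one by one. To find a longer one, guess its last $K$ edges and check that they form a trail $\sigma$ ending in $v$. Then test whether some path $\rho$ from $s$ to the first node of $\sigma$ avoids the edges of $\sigma$ and satisfies $q\cdot\rho\sigma=r$. This is a reachability test in the product of the multigraph and the DFA. It succeeds for the right guess if a suitable trail with at least $K$ edges exists. Conversely, if it succeeds, take $\rho$ shortest. As in (a), the second claim of Corollary~\ref{cor:erase} shows that $\rho$ repeats no edge. Hence $\rho\sigma$ is a trail.
\end{proof}

The next lemma separates the first component from the later ones.

\begin{lem}\label{lem:sep}
Suppose that some trail from $s$ to $t$ matches $L_q$. Then there are such a trail $\pi\tau$, with longest internal prefix $\pi$, and a set $S$ of at most $NK$ edges such that $\pi$ avoids $S$ and $\tau$ avoids $R(S)$.
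\end{lem}

\begin{proof}
Among all trails from $s$ to $t$ that match $L_q$, written as $\pi\tau$ with $\pi$ the longest internal prefix, choose one for which $\tau=e_1\cdots e_k$ is shortest. Let $r_i=q\cdot\pi e_1\cdots e_{i-1}$ be the state in which $e_i$ is read. Call $e_i$ \emph{deep} if $i+K-1\leq k$ and $e_i\cdots e_{i+K-1}$ is internal at $r_i$.

Let $S$ be the set of edges of $\tau$ that are not deep. For each component, the indices $i\leq k$ with $r_i$ in that component form an interval, and all but the last $K$ of them belong to deep edges. Hence $|S|\leq NK$. Since $\pi\tau$ is a trail, $\pi$ avoids $S$.

Suppose that $\tau$ meets $R(S)$, and let $e_i$ be its last edge in $R(S)$. Then $e_i\notin S$, so $e_i$ is deep. By Lemma~\ref{lem:one}(a), there is an internal trail $\rho e_i$ in $G-S$. All its edges lie in $R(S)$, whereas $e_{i+1},\dots,e_k$ do not. Therefore
\[
p=\rho\,e_ie_{i+1}\cdots e_k
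\]
is a trail from $s$ to $t$.

Let $z$ be the label of $e_i\cdots e_{i+K-1}$. It is internal at $r_i$ because $e_i$ is deep. Since $\rho e_i$ is internal, the first letter of $z$ is internal at $q\cdot\rho$, and $q\cdot\rho\leadsto q\leadsto r_i$. Lemma~\ref{lem:shortcut}(a) gives $L_{r_i\cdot z}\subseteq L_{(q\cdot\rho)\cdot z}$. The label of $e_{i+K}\cdots e_k$ belongs to the first of these languages, so $p$ matches $L_q$. But the longest internal prefix of $p$ includes $\rho e_i$, and so is followed by at most $k-i<k$ edges. This contradicts the choice of $\pi\tau$.
\end{proof}

\begin{lem}\label{lem:nl}
For every state $q$, the problem $\rtq(L_q)$ is in $\mathrm{NL}$.
\end{lem}

\begin{proof}
We use induction on the number of states reachable from $q$. On input $(G,s,t)$, run the following algorithm, rejecting whenever a guess is impossible or a check fails.
\begin{enumerate}
\item[1.] Guess a set $S$ of at most $NK$ edges, a node $v$, and a state $r\in C(q)$. Check that $G-S$ has a trail $\pi$ from $s$ to $v$ with $q\cdot\pi=r$.
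\item[2.] If $v=t$ and $r\in F$, accept.
\item[3.] Otherwise, guess an edge $f\notin R(S)$ from $v$ to some node $v'$ such that $r'=r\cdot f$ is not in $C(q)$. Run the algorithm for $\rtq(L_{r'})$ on $\bigl(G-(R(S)\cup\{f\}),\,v',\,t\bigr)$.
\end{enumerate}
Every state reachable from $r'$ is reachable from $q$, and $q$ is not reachable from $r'$. So the induction hypothesis provides the NL algorithm called in step~3.

\emph{Correctness.} If the algorithm accepts in step~2, then $\pi$ is a matching trail. Suppose that it accepts in step~3, so that the recursive instance has a matching trail $\tau'$. The trail $\pi$ lies inside $R(S)$, and $f\tau'$ is a trail outside $R(S)$. So $\pi f\tau'$ is a trail from $s$ to $t$, and it matches $L_q$.

Conversely, if a matching trail exists, take $\pi$, $\tau$, and $S$ from Lemma~\ref{lem:sep}. Guess this $S$, the last node $v$ of $\pi$, and $r=q\cdot\pi$. If $\tau$ is empty, step~2 accepts. Otherwise, its first edge is a valid choice for $f$, and the rest of $\tau$ solves the recursive instance.

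\emph{Space.} The guesses take logarithmic space, and step~1 is in NL by Lemma~\ref{lem:one}(b). Whether an edge belongs to $R(S)$ is a reachability question in the product of $G-S$ and $C(q)$. As NL is closed under complement, we can guess the answer and verify it in either case. The multigraph in step~3 therefore need not be stored. As in the composition of logspace reductions, we recompute each symbol of its encoding when the called algorithm asks for it.
\end{proof}

Taking $q=\qin$ gives the upper bound in (2). For the lower bound, let $L$ be infinite. By pumping, there are words $u,x,w$, each of length at least two, with $ux^*w\subseteq L$. Given a directed graph with nodes $s_0$ and $t_0$, replace each edge by a fresh path labeled $x$. Add a path labeled $u$ from a new node $s$ to $s_0$, and a path labeled $w$ from $t_0$ to a new node $t$. Every path from $s$ to $t$ in the resulting graph matches $L$. So a matching trail exists if and only if $t_0$ is reachable from $s_0$. This proves (2).

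\begin{rem}\label{rem:shortest}
The argument also recovers the result of \cite{MNP23} that a shortest matching trail can be found in polynomial time. Let $R_d(S)$ be defined like $R(S)$, using only internal paths of length at most $d$. (These sets are close to the local edge domains of \cite{MNP23}.) In Lemma~\ref{lem:sep}, start from a shortest matching trail and use $R_d(S)$ with $d=|\pi|$. Then $|\rho e_i|\leq d$, so $p$ is shorter than $\pi\tau$, which is again a contradiction.

To test for a matching trail of length at most $\ell\leq|E|$, the algorithm now also guesses $d\leq\ell$. It requires $|\pi|\leq d$ in step~1, uses $R_d(S)$ in step~3, and passes on the bound $\ell-d-1$, rejecting if this is negative. So the test is in NL for every $L_q$, and repeated calls construct a shortest trail edge by edge.
\end{rem}

\subsection{Languages not in \ttract}

A trail has at most $|E|$ edges, so $\rtq(L)$ is always in NP. For hardness, we first put a violation of \eqref{eq:abbr} into a convenient form.

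\begin{lem}\label{lem:witness}
If $L\notin\ttract$, then there are words $u,m,w$ and idempotent words $x,y$ of length at least three with the same first letter such that
\[
uxmyw\in L\qquad\text{and}\qquad ux(x+y)^*yw\cap L=\emptyset .
\]
\end{lem}

\begin{proof}
Implication \eqref{eq:abbr} fails for $n=3\cdot N!$. Calling the two $n$-th powers in a counterexample $x$ and $y$, we obtain words of the required kind with $uxmyw\in L$ and $uxyw\notin L$. If $ux(x+y)^*yw$ is disjoint from $L$, we are done.

Otherwise, take a word in the intersection and collapse its repeated blocks $xx$ and $yy$. This gives $u(xy)^kw\in L$ for some $k\geq1$, and in fact $k\geq2$ because $uxyw\notin L$. Put $m'=(yx)^{k-2}y$ and $w'=yw$. Then $uxm'xw'=u(xy)^kw\in L$, whereas every word of $uxx^*xw'$ is equivalent to $uxyw\notin L$. So the lemma holds with $(u,x,m',x,w')$ in place of $(u,x,m,y,w)$.
\end{proof}

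Take the words of Lemma~\ref{lem:witness}, and write $x=ax'$ and $y=ay'$. Let $(H,s_1,t_1,s_2,t_2)$ be an instance of the problem of two node-disjoint paths. We build $G$ from two nodes $s,t$ and the following pieces:
\begin{itemize}
\item for each node $v$ of $H$, two nodes $v^-,v^+$ and an edge from $v^-$ to $v^+$ labeled $a$;
\item for each edge $(v_1,v_2)$ of $H$, two paths from $v_1^+$ to $v_2^-$, labeled $x'$ and $y'$;
\item a path from $s$ to $s_1^-$ labeled $ux$, and a path from $t_2^+$ to $t$ labeled $y'w$;
\item a path from $t_1^+$ to $s_2^-$ labeled $x'm$, called the \emph{bridge}.
\end{itemize}
Each of these paths has at least two edges and has fresh inner nodes. Thus $G$ is a graph, and it can be constructed in logarithmic space.

Suppose that $H$ has the two disjoint paths. Starting in $s$, follow the first one using the $x'$-paths, cross the bridge, follow the second one using the $y'$-paths, and go to $t$. This is a trail with label in $uxx^+my^+w$. The label is equivalent to $uxmyw$, so the trail matches $L$.

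Conversely, every path from $s$ to $t$ that avoids the bridge has its label in $ux(x+y)^*yw$, and so does not match $L$. A matching trail must therefore cross the bridge, and it does so exactly once. It runs from $s_1^-$ to $t_1^+$ before the bridge and from $s_2^-$ to $t_2^+$ after it. These two parts trace paths in $H$ from $s_1$ to $t_1$ and from $s_2$ to $t_2$. Since each edge from $v^-$ to $v^+$ is used at most once, the paths are simple and node-disjoint. This proves (3) and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusions}

For a language in \ttract, a matching trail can be found one automaton component at a time. Once a constant number of edges has been reserved, the current component can be given every edge it can reach. If the remainder of the trail needed one of these edges, a single shortcut would make that remainder shorter. This observation takes the place of the summaries and local edge domains in the earlier proof. The further results of \cite{MNP23} on expressiveness, recognition, closure properties, and enumeration are not needed for the trichotomy, and we have not revisited them.

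\end{document}
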